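\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\jb}{\bar{\jmath}}

\title[Sparse sets of discriminants and CM $j$-invariants]{Sparse sets of discriminants and algebraic relations between CM $j$-invariants over finite fields}
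\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\contentsname}{Capitvla}
\renewcommand{\refname}{\textsc{Bibliographia}}
\renewcommand{\abstractname}{Epitome}

\begin{abstract}
Campagna and Dill showed that a plane curve over $\overline{\FF}_p$ which preserves endomorphism rings of elliptic curves, with finitely many exceptions, is the graph of a power of Frobenius. We show that any other non-vertical curve preserves only $O(T^{1/2+\varepsilon})$ of the ordinary discriminants up to $T$. This yields the optimal density threshold in the modular support problem in positive characteristic. We also show that a non-special curve has $O(q^{3/4})$ points over $\FF_q$ with isogenous coordinates, and only finitely many points whose discriminants are composed of primes from a fixed finite set.
\end{abstract}

\maketitle
\tableofcontents

\section{\textsc{Introdvctio}}

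How often can the two coordinates of a point on a plane curve be $j$-invariants of elliptic curves with complex multiplication (CM) by the same order? Over $\mathbb{C}$, a theorem of Andr\'e \cite{Andre} implies that this happens only finitely often unless the curve is modular. Over an algebraic closure $F$ of $\FF_p$, it happens infinitely often on every curve other than a horizontal or vertical line \cite[Proposition 5.1]{CD}. Campagna and Dill therefore considered the opposite extreme. They proved in \cite[Theorem 1.1]{CD} that, if it happens at all but finitely many points, then the curve is a \emph{Frobenius curve}: it has an equation $X=Y^{p^n}$ or $Y=X^{p^n}$ with $n\geq 0$. We will see that a very thin set of points already forces this conclusion.

By a \emph{plane curve} we mean an integral closed curve in $\mathbb{A}^2_F$. Let $\DD$ be the set of discriminants of imaginary quadratic orders, let $\cO_D$ be the order of discriminant $D$, and let $h(D)$ be its class number. The endomorphism rings of ordinary elliptic curves over $F$ are the $\cO_D$ with $D$ in
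\[
\DD_p=\left\{D\in\DD : \left(\tfrac{D}{p}\right)=1\right\},
\]
a set of positive density. For $D\in\DD_p$, let $\cJ_D\subseteq F$ be the set of $j$-invariants of elliptic curves with endomorphism ring $\cO_D$. We say that a plane curve $\cC$ \emph{preserves} $D$ if every point $(x,y)\in\cC(F)$ with $x\in\cJ_D$ has $y\in\cJ_D$. A curve as in the theorem of Campagna and Dill is not vertical and preserves all but finitely many $D\in\DD_p$, so their theorem is contained in our main result.

\begin{thm}\label{thm:main}
Let $\cC$ be a plane curve that is neither a vertical line nor a Frobenius curve, and let $\varepsilon>0$. Then $\cC$ preserves $O_{\cC,\varepsilon}(T^{1/2+\varepsilon})$ discriminants $D\in\DD_p$ with $|D|\leq T$.
\end{thm}

We call a plane curve \emph{modular} if some modular polynomial $\Phi_N$ ($N\geq1$) vanishes on it, and \emph{special} if it is modular or a horizontal or vertical line. Special curves are dealt with by hand. For the others, Theorem \ref{thm:main} comes from the first of the following two estimates.

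\begin{thm}\label{thm:count}
Let $\cC$ be a non-special plane curve, defined by the irreducible polynomial $f\in F[X,Y]$, and set $\delta=\deg_Xf+\deg_Yf$.
\begin{enumerate}
\item For every $T\geq1$, we have
\[
\sum_{D\in\DD_p,\ |D|\leq T}\#\left(\cC(F)\cap\cJ_D^2\right)\leq\frac{\delta T}{3}.
\]
\item For every power $q$ of $p$, there are $O_{\cC}(q^{3/4})$ points in $\cC(F)\cap\FF_q^2$ whose coordinates are $j$-invariants of elliptic curves over $F$ with isomorphic endomorphism algebras.
\end{enumerate}
\end{thm}

The trivial bounds have order $T^{3/2}$ and $q$ respectively. Part (1) is a modular counterpart of Schefer's count of torsion points \cite{Schefer}, whose relevance to the multiplicative version of our problem was pointed out in \cite[Remark 2.3]{CD}. Its proof is short and, unlike the argument in \cite{CD}, needs no isogeny theorem. Part (2) is proved by comparing unit roots in the Igusa tower. For the corresponding question over number fields, see \cite{CHW}.

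For two kinds of points we obtain finiteness, just as in Andr\'e's theorem. For the second kind we need the following hypothesis.
\begin{itemize}
\item[(Z)] There is $\theta<1$ such that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>\theta$.
\end{itemize}
A proof of (Z) with $\theta=7/8$ is given in the recent preprint \cite{QRH}. Nothing in this article depends on (Z) unless we say so.

\begin{thm}\label{thm:finite}
Let $\cC$ be a non-special plane curve.
\begin{enumerate}
\item Let $\Sigma$ be a finite set of primes. Then $\cC$ has only finitely many points in the union of the sets $\cJ_{D_1}\times\cJ_{D_2}$, taken over all $D_1,D_2\in\DD_p$ whose prime factors lie in $\Sigma$.
\item Assume \textup{(Z)} and let $\varepsilon>0$. Then $\cC$ has only finitely many points $(x,y)$ such that $x,y\in\cJ_D$ and $[\FF_p(x,y):\FF_p]\geq|D|^{2/5+\varepsilon}$ for some $D\in\DD_p$.
\end{enumerate}
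\end{thm}

Part (1) is modelled on the results of Boxall \cite{Boxall} and Scanlon--Voloch \cite{SV} on torsion points, and we borrow Boxall's way of choosing a Galois conjugate. Part (2) is in the spirit of Voloch's lower bounds for multiplicative orders \cite{Voloch}. Its condition on the degree would be automatic in characteristic $0$ for small $\varepsilon$, the degree there being $|D|^{1/2+o(1)}$.

The closest modular result is due to Edixhoven and Richard \cite{ER}. Under GRH, they show that the one-dimensional components of the Zariski closure of a union of reductions of \emph{full} $\mathrm{Gal}(\overline{\QQ}/\QQ)$-orbits of CM points are special. None of our hypotheses provides such orbits. Our proof of Theorem \ref{thm:finite} does, however, use Edixhoven's idea \cite{Edixhoven} of intersecting a curve with a Hecke translate, together with Goursat's lemma as in \cite[Section 5]{ER}.

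We next turn to the \emph{modular support problem} of \cite{CDsupport}. Let $H_D$ denote the Hilbert class polynomial of discriminant $D\in\DD$. In the notation of the next theorem, \cite[Theorem 1.2]{CD} says that $\DD\setminus\mathcal{S}$ is infinite.

\begin{thm}\label{thm:support}
Let $\cX=\operatorname{Spec}R$ be a smooth irreducible affine curve over $F$. Let $A,B\in R$ be non-constant, with $A\neq B^{p^n}$ and $B\neq A^{p^n}$ for all $n\geq0$. Let $\mathcal{S}$ be the set of $D\in\DD$ such that every prime ideal dividing $H_D(A)$ divides $H_D(B)$.
\begin{enumerate}
\item There are $O_{A,B,\varepsilon}(T^{1/2+\varepsilon})$ discriminants $D\in\mathcal{S}$ with $|D|\leq T$ such that $p$ splits in $\QQ(\sqrt D)$.
\item The upper density of $\mathcal{S}$ in $\DD$ is at most $\frac{p+2}{2p+2}$. For every $p$, this value is attained by some $R$, $A$, and $B$.
\item If $\Phi_N(A,B)\neq0$ for all $N$, then
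\[
\sum_{D\in\DD_p,\ |D|\leq T}\deg\gcd(H_D(A),H_D(B))=O_{A,B}(T),
\]
and only $O_{A,B}(T/\log T)$ terms of this sum are non-zero.
\end{enumerate}
\end{thm}

Here the degree of an ideal $I$ is $\dim_FR/I$. The degrees in (3) are bounded in characteristic $0$, whereas in characteristic $p$ they are $\gg h(D)$ for infinitely many $D\in\DD$, see \cite[Theorems 1.2 and 1.3]{CDsupport}. Thus boundedness is restored on average over $\DD_p$.

We expect that a curve as in Theorem \ref{thm:main} preserves only \emph{finitely many} $D\in\DD_p$. We have not been able to prove this in general, and we return to it at the end of the article.

Section \ref{sec:rep} collects the classical facts that we need. Section \ref{sec:prob} contains the proofs of Theorem \ref{thm:count}~(1) and Theorem \ref{thm:main}. Theorem \ref{thm:count}~(2) is proved in Section \ref{sec:var} and Theorem \ref{thm:finite} in Section \ref{sec:amp}. In Section \ref{sec:per}, we deduce Theorem \ref{thm:support} and discuss what remains open.

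\section{\textsc{Repetitio} -- class groups and modular polynomials}\label{sec:rep}

Fix a maximal ideal $\mathfrak{P}$ above $p$ in the ring of algebraic integers in $\mathbb{C}$ and identify its residue field with $F$. For a lattice $\Lambda$ in an imaginary quadratic field, let $\jb(\Lambda)\in F$ be the reduction of $j(\Lambda)$. For $D\in\DD_p$, let $\mathfrak{p}_D$ be the complex conjugate of $\mathfrak{P}\cap\cO_D$. It is an invertible ideal of norm $p$.

The following is Deuring's theory, see \cite[Chapters 10 and 13]{Lang}. For the first assertion of (3), see \cite[Proposition 2.3]{CDsupport}.

\begin{prop}\label{prop:deuring}
\leavevmode
\begin{enumerate}
\item The field $F$ is the disjoint union of the sets $\cJ_D$ $(D\in\DD_p)$ and of the set of supersingular $j$-invariants, which is contained in $\FF_{p^2}$. If $\cJ_D$ meets $\FF_q$, then $|D|\leq4q$.
\item For $D\in\DD_p$, the map $[\mathfrak{a}]\mapsto\jb(\mathfrak{a})$ is a bijection $\Pic(\cO_D)\to\cJ_D$, and $\jb(\mathfrak{a})^p=\jb(\mathfrak{p}_D\mathfrak{a})$. In particular, $H_D$ is separable modulo $p$ and its set of roots is $\cJ_D$.
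\item For $D\in\DD$ and $n\geq0$, the polynomials $H_{p^{2n}D}$ and $H_D$ have the same roots in $F$. If $p$ does not split in $\QQ(\sqrt D)$, these roots are supersingular.
\end{enumerate}
\end{prop}

Up to sign, $\Phi_N\in\ZZ[X,Y]$ is symmetric and monic of degree $\psi(N)=N\prod_{\ell\mid N}(1+1/\ell)$ in each variable. If $E$ is an elliptic curve over an algebraically closed field whose characteristic does not divide $N$, the roots of $\Phi_N(j(E),Y)$ are the $j(E/W)$ with $W\subseteq E$ cyclic of order $N$. Reducing from characteristic $0$, we find for every $N\geq 1$ that
\begin{equation}\label{eq:cyclic}
\Phi_N(\jb(\Lambda),\jb(\Lambda'))=0\qquad\text{if }\Lambda'\subseteq\Lambda\text{ and }\Lambda/\Lambda'\simeq\ZZ/N\ZZ.
\end{equation}
This applies to $\mathfrak{ab}\subseteq\mathfrak{b}$ whenever $\mathfrak{a},\mathfrak{b}$ are invertible $\cO_D$-ideals with $\cO_D/\mathfrak{a}\simeq\ZZ/N\ZZ$, because $\mathfrak{b}/\mathfrak{ab}\simeq\cO_D/\mathfrak{a}$.

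Kronecker's congruence and Igusa's theorem that $\Phi_M$ is irreducible over $F$ for $p\nmid M$ give the following description, see \cite{Igusa}, \cite[Chapter 13]{KM}, and \cite[Section 5]{ER}.

\begin{prop}\label{prop:modular}
If $\cC$ is a modular plane curve, then there are $n\in\ZZ$ and $M\geq1$ with $p\nmid M$ such that $\cC(F)=\{(x,y):\Phi_M(x^{p^n},y)=0\}$. A plane curve on which $X$ and $Y$ are non-constant is modular if elliptic curves over its function field with $j$-invariants $X$ and $Y$ are geometrically isogenous.
\end{prop}

Finally, we use B\'ezout's theorem on $\mathbb{P}^1\times\mathbb{P}^1$: coprime polynomials of bidegrees $(a,b)$ and $(a',b')$ have at most $ab'+a'b$ common zeroes.

\section{\textsc{Probatio} -- proof of Theorem \ref{thm:main}}\label{sec:prob}

For a plane curve $\cC$ and $D\in\DD_p$, we write $\nu(D)=\#(\cC(F)\cap\cJ_D^2)$. The key point is that about $\sqrt T$ modular curves cover all the sets $\cJ_D^2$ with $|D|\leq T$ at once.

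\begin{proof}[Proof of Theorem \ref{thm:count}~(1)]
Let $x,y\in\cJ_D$ with $|D|\leq T$. By Proposition \ref{prop:deuring}~(2), we can write $x=\jb(\mathfrak{b})$ and $y=\jb(\mathfrak{ab})$, where only the class of $\mathfrak{a}$ matters. This class corresponds to a reduced primitive binary quadratic form $(N,b,c)$ of discriminant $D$, which satisfies $N\leq\sqrt{|D|/3}$. We may then take $\mathfrak{a}=\ZZ N+\ZZ\frac{-b+\sqrt D}{2}$, see \cite[Theorems 2.8 and 7.7]{Cox}. As $\cO_D/\mathfrak{a}\simeq\ZZ/N\ZZ$, we get $\Phi_N(x,y)=0$ from \eqref{eq:cyclic}.

Since $\cC$ is not modular, $\Phi_N$ has at most $\delta\psi(N)$ zeroes on $\cC$. With $z=\sqrt{T/3}$, the disjointness of the sets $\cJ_D$ now gives
\[
\sum_{|D|\leq T}\nu(D)\leq\delta\sum_{N\leq z}\psi(N)\leq\delta\sum_{N\leq z}\sum_{d\mid N}d=\delta\sum_{d\leq z}d\left\lfloor\frac zd\right\rfloor\leq\delta z^2.\qedhere
\]
\end{proof}

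\begin{lem}\label{lem:modular}
A modular plane curve that is not a Frobenius curve preserves no $D\in\DD_p$.
\end{lem}

\begin{proof}
Let $M$ and $n$ be as in Proposition \ref{prop:modular}, so that $M>1$. If $D\in\DD_p$, then $M^2D\in\DD_p$ and $\cO_D/\cO_{M^2D}$ is cyclic of order $M$. By \eqref{eq:cyclic}, the curve contains the point $(\jb(\cO_D)^{p^{-n}},\jb(\cO_{M^2D}))$. This point lies in $\cJ_D\times\cJ_{M^2D}$, so $D$ is not preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A horizontal line preserves at most one discriminant. By Lemma \ref{lem:modular}, we may therefore assume that $\cC$ is not special. The first projection $\cC(F)\to F$ omits finitely many values, so $\nu(D)\geq h(D)$ for all but finitely many preserved $D$. By Siegel's theorem \cite[Chapter 21]{Davenport} and the class number formula for orders \cite[Theorem 7.24]{Cox}, we have $h(D)\gg_\varepsilon|D|^{1/2-\varepsilon}$. Theorem \ref{thm:count}~(1) thus shows that $O(T^{1/2+\varepsilon})$ discriminants with $T/2<|D|\leq T$ are preserved. We conclude by summing over dyadic intervals.
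\end{proof}

\section{\textsc{Variatio} -- counting over a finite field}\label{sec:var}

In this section and the next, $\cC$, $f$, and $\delta$ are as in Theorem \ref{thm:count}, and implied constants may depend on $\cC$. We scale $f$ so that one coefficient is $1$ and let $k$ be the finite field generated by its coefficients. We regard $\cC$ as a curve over $k$ and set $K=F(\cC)$.

Choose elliptic curves $E_1,E_2$ over $k(\cC)$ with $j$-invariants $X,Y$, and a smooth dense open subscheme $U\subseteq\cC$ over which both have good ordinary reduction. The \'etale quotient of $E_i[p^\infty]$ defines a continuous character $u_i:\pi_1(U)\to\ZZ_p^\ast$. For $\FF_q\supseteq k$ and $P\in U(\FF_q)$, let $a_i(P)\in\ZZ$ be the trace of Frobenius of the fibre of $E_i$ at $P$. Then $u_i(\Frob_P)$ is the root of $Z^2-a_i(P)Z+q$ that is a $p$-adic unit.

\begin{lem}\label{lem:infinite}
The character $u_1/u_2$ has infinite image.
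\end{lem}

\begin{proof}
Otherwise $u_1=u_2$ on a connected finite \'etale cover $U'$ of $U$, and so $E_1$ and $E_2$ have the same trace at every closed point of $U'$. We finish as in \cite[Proposition 4.1]{CD}. By Chebotarev's theorem, their rational $\ell$-adic Tate modules ($\ell\neq p$) have the same character. For abelian varieties over a global function field, these modules are semisimple and determine the isogeny class, by the theorem of Zarhin and Mori \cite[Chapitre XII, Th\'eor\`eme 2.5]{MB}. Hence $E_1$ and $E_2$ are geometrically isogenous. By Proposition \ref{prop:modular}, the curve $\cC$ is modular, a contradiction.
\end{proof}

Write $g(L)$ for the genus of a function field $L$ over $F$. If $L=L_1L_2$ and $d_i=[L:L_i]$, then Castelnuovo's inequality \cite[Theorem 3.11.3]{Stichtenoth} gives
\begin{equation}\label{eq:cast}
g(L)\leq d_1g(L_1)+d_2g(L_2)+d_1d_2.
\end{equation}
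Set $\chi=(u_1/u_2)^{12}$, and for $n\geq1$ let $K_n$ be the extension of $K$ cut out by $\chi$ modulo $p^n$.

\begin{lem}\label{lem:genus}
We have $g(K_n)\ll p^n[K_n:K]$.
\end{lem}

\begin{proof}
Let $L_i/K$ be cut out by $u_i$ modulo $p^n$. We first check that
\begin{equation}\label{eq:igusa}
[L_i:K]\gg p^n\qquad\text{and}\qquad g(L_i)\ll p^{2n}.
\end{equation}
Fix $N\geq5$ prime to $p$ and let $M_0=F(X_1(N))$. For the universal elliptic curve over $M_0$, the analogue of $L_i$ is the function field $M_n$ of the Igusa curve of level $p^n$. It has degree $p^{n-1}(p-1)$ over $M_0$ and genus $O(p^{2n})$, see \cite[Sections 12.6 and 12.9]{KM}. Over a fixed finite extension $K'$ of $K$, the curve $E_i$ is the pull-back of the universal curve along an embedding $M_0\hookrightarrow K'$, and then $K'L_i=K'M_n$. Thus $[L_i:K]\geq[M_n:M_0]/[K':M_0]$, and $g(L_i)\leq g(K'M_n)\ll p^{2n}$ by \eqref{eq:cast}. This proves \eqref{eq:igusa}.

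Now let $L=L_1L_2$, $d=[L:K]$, and $d_i=[L:L_i]$. Then $d_i\ll d/p^n$, and $d_1d_2\leq d$ because $d_1\leq[L_2:K]$. So \eqref{eq:cast} yields $g(L)\ll dp^n$. Since $L/K_n$ is separable, the Riemann--Hurwitz formula gives $g(K_n)-1\leq(g(L)-1)/[L:K_n]$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}~(2)]
If $k\not\subseteq\FF_q$, then $\cC(F)\cap\FF_q^2$ lies on $\cC$ and on a different conjugate of $\cC$, so it has at most $\delta^2$ elements. We may thus assume that $k\subseteq\FF_q$. It suffices to bound the set $I_q$ of those points in the statement that belong to $U(\FF_q)$, and we may assume that $I_q\neq\emptyset$.

Let $P\in I_q$. The numbers $u_1(\Frob_P)$ and $u_2(\Frob_P)$ generate isomorphic, hence equal, imaginary quadratic subfields of $\QQ_p$. Both are algebraic integers of norm $q$ and are units at the same one of the two primes above $p$. So they generate the same ideal, and their quotient is a root of unity of order dividing $12$. In other words, $\chi(\Frob_P)=1$.

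The closed subgroup of $\pi_1(U)$ generated by $\pi_1(U_F)$ and one such $\Frob_P$ has finite index. Hence $\chi(\pi_1(U_F))$ is infinite by Lemma \ref{lem:infinite}, and so it is open in $\ZZ_p^\ast$. This group does not depend on $q$, and we get $[K_n:K]\gg p^n$.

Let $V\to U_{\FF_q}$ be the connected Galois cover cut out by $\chi$ modulo $p^n$. All points of $I_q$ split completely in $V$. In particular, $V$ has a rational point, so it is geometrically connected and $F(V)=K_n$. By the Weil bound and Lemma \ref{lem:genus},
\[
\#I_q\leq\frac{q+1+2g(K_n)\sqrt q}{[K_n:K]}\ll\frac{q}{p^n}+p^n\sqrt q.
\]
It remains to choose $n$ with $q^{1/4}\leq p^n<pq^{1/4}$.
\end{proof}

\section{\textsc{Amplificatio} -- two finiteness statements}\label{sec:amp}

We keep the notation of Section \ref{sec:var}. For a prime $\ell\neq p$, let $G_\ell\subseteq\SL_2(\ZZ_\ell)^2$ be the image of $\pi_1(U_F)$ acting on the Tate modules of $E_1$ and $E_2$. By Igusa's theorem \cite{Igusa}, both projections of $G_\ell$ are open in $\SL_2(\ZZ_\ell)$, and they are equal to it for large $\ell$. The second half of the next lemma is essentially contained in \cite[Section 5]{ER}.

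\begin{lem}\label{lem:monodromy}
The group $G_\ell$ is open in $\SL_2(\ZZ_\ell)^2$ for every $\ell\neq p$, and it surjects onto $\SL_2(\FF_\ell)^2$ for all large $\ell$.
\end{lem}

\begin{proof}
There is a point $P$ with $a_1(P)^2\neq a_2(P)^2$. Otherwise $(u_1/u_2)^2$ would be trivial on all Frobenius elements, hence trivial, contrary to Lemma \ref{lem:infinite}. Let $(g_1,g_2)\in\GL_2(\ZZ_\ell)^2$ be the image of $\Frob_P$. It normalises $G_\ell$, and $\det g_1=\det g_2$.

Suppose that $G_\ell$ is not open. As $\mathfrak{sl}_2(\QQ_\ell)$ is simple, the Lie algebra of $G_\ell$ is then the graph of an automorphism, which is conjugation by some $\gamma\in\GL_2(\QQ_\ell)$. Since $(g_1,g_2)$ normalises this graph, $g_2=\lambda\gamma g_1\gamma^{-1}$ for a scalar $\lambda$. Taking determinants gives $\lambda^2=1$, and taking traces contradicts the choice of $P$.

Now let $\ell\geq5$ be so large that both projections are surjective and $\ell\nmid a_1(P)^2-a_2(P)^2$. By Goursat's lemma, the image of $G_\ell$ in $\PSL_2(\FF_\ell)^2$ is either everything or the graph of an automorphism. Every automorphism of $\PSL_2(\FF_\ell)$ is conjugation by an element of $\GL_2(\FF_\ell)$, so the previous computation, done modulo $\ell$, excludes the second case. Finally, $\SL_2(\FF_\ell)^2$ is perfect, so no proper subgroup surjects onto its quotient by the centre.
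\end{proof}

For $m,n\geq1$ prime to $p$, let $\cC[m,n]$ be the set of $(x,y)\in\cC(F)$ for which some $(x',y')\in\cC(F)$ satisfies $\Phi_m(x,x')=\Phi_n(y,y')=0$.

\begin{prop}\label{prop:hecke}
We have $\#\cC[m,n]\leq\delta^2\psi(m)\psi(n)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $m$ and $n$ are powers of a prime $\ell\neq p$, the value $1$ being allowed, and $\max\{m,n\}$ is large enough in terms of $\cC$ and $\ell$;
\item[(b)] $m=n=\ell\ell'$ for distinct primes $\ell,\ell'$ that are large enough in terms of $\cC$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $\cC[m,n]$ is the zero locus on $\cC$ of
\[
\Res_{X'}\bigl(\Phi_m(X,X'),\Res_{Y'}(\Phi_n(Y,Y'),f(X',Y'))\bigr),
\]
whose bidegree is at most $\psi(m)\psi(n)$ times that of $f$. B\'ezout's theorem gives the bound unless this polynomial vanishes identically on $\cC$. Suppose that it does. Then there are cyclic subgroups $W_1\subseteq E_1(K^{\mathrm{sep}})$ and $W_2\subseteq E_2(K^{\mathrm{sep}})$ of orders $m$ and $n$ with
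\[
f(j(E_1/W_1),j(E_2/W_2))=0.
\]
By symmetry, we may assume that $n\geq m$. Let $\Omega$ be the orbit of $W_2$ under the stabiliser of $W_1$ in $\mathrm{Gal}(K^{\mathrm{sep}}/K)$. The elements $j(E_2/W)$ for $W\in\Omega$ are roots of the non-zero polynomial $f(j(E_1/W_1),Z)$. They are pairwise distinct, because the geometric endomorphism ring of $E_2$ is $\ZZ$. Hence $\#\Omega\leq\delta$.

On the other hand, $\SL_2(\ZZ/n\ZZ)$ permutes the $\psi(n)$ cyclic subgroups of order $n$ transitively. In case (a), Lemma \ref{lem:monodromy} provides an open subgroup $H\subseteq\SL_2(\ZZ_\ell)$ with $\{1\}\times H\subseteq G_\ell$, so $\#\Omega\geq\psi(n)/[\SL_2(\ZZ_\ell):H]$. In case (b), the groups $\SL_2(\FF_\ell)^2$ and $\SL_2(\FF_{\ell'})^2$ have no common non-trivial quotient. By Lemma \ref{lem:monodromy} and Goursat's lemma, the Galois image modulo $n$ is then $\SL_2(\ZZ/n\ZZ)^2$, so $\#\Omega=\psi(n)$. In both cases, we reach a contradiction for large $n$.
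\end{proof}

To apply the proposition, we take $(x',y')$ to be a suitable Galois conjugate of $(x,y)$.

\begin{lem}\label{lem:conjugate}
Let $\Delta\in\DD_p$ be a fundamental discriminant and let $\Sigma$ be a finite set of primes not containing $p$. Let $q=p^r>1$ be such that $\mathfrak{p}_\Delta^r=\pi\cO_\Delta$ with $\pi\equiv1\bmod\ell^2\cO_\Delta$ for all $\ell\in\Sigma$, and set $b=[\cO_\Delta:\ZZ[\pi]]$. Let $c\geq1$ have all its prime factors in $\Sigma$, let $x\in\cJ_{c^2\Delta}$, and let $s\geq1$. Then
\[
\Phi_{m^2}(x,x^{q^s})=0,\qquad\text{where } m=c/\gcd(c,bs).
\]
\end{lem}

\begin{proof}
Set $D=c^2\Delta$ and $b_s=[\cO_\Delta:\ZZ[\pi^s]]=|\pi^s-\bar\pi^s|/\sqrt{|\Delta|}$. For a prime $t$ and $\ell\in\Sigma$, we have
\[
\pm\frac{b_{st}}{b_s}=\sum_{i=0}^{t-1}\pi^{si}\bar\pi^{s(t-1-i)}\equiv t\pmod{\ell^2}.
\]
By induction, $v_\ell(b_s)=v_\ell(bs)$ for all $s$ and all $\ell\in\Sigma$. So $m=c/\gcd(c,b_s)$, which is the least positive integer with $m\pi^s\in\cO_D$.

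Write $x=\jb(\Lambda)$ for an invertible $\cO_D$-ideal $\Lambda$. Then $x^{q^s}=\jb(\Lambda')$ with $\Lambda'=\mathfrak{p}_D^{rs}\Lambda$. The lattice $\Lambda'$ agrees with $\pi^s\Lambda$ locally at $p$ and with $\Lambda$ at all other primes. Hence it contains $m\pi^s\Lambda$, and the index is $m^2$. If the quotient were not cyclic, we would have $(m/\ell)\pi^s\Lambda\subseteq\Lambda'\subseteq\Lambda$ for a prime $\ell\mid m$, contrary to the minimality of $m$. The lemma now follows from \eqref{eq:cyclic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}~(1)]
The elements of $\DD_p$ are prime to $p$, so we may assume that $p\notin\Sigma$. Suppose that there are infinitely many points $(x_1,x_2)$ as in the statement. Only finitely many fundamental discriminants occur. We may therefore assume that $x_i\in\cJ_{c_i^2\Delta_i}$ with fixed fundamental discriminants $\Delta_1,\Delta_2$ and varying $c_1,c_2$. For sufficiently divisible $r$, the number $q=p^r$ satisfies $k\subseteq\FF_q$ and the hypothesis of Lemma \ref{lem:conjugate} for both $\Delta_1$ and $\Delta_2$. Fix such a $q$, and call the two resulting indices $\beta_1$ and $\beta_2$.

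Each $\cJ_D$ is finite, so there is $\ell\in\Sigma$ such that
\[
e=\max_{i=1,2}\bigl(v_\ell(c_i)-v_\ell(\beta_i)\bigr)
\]
is unbounded on our points. Fix $t\geq1$ such that $\ell^{2t}$ is large enough for Proposition \ref{prop:hecke}~(a). Given a point with $e\geq t$, let $s$ be the product of $\ell^{e-t}$ and the prime-to-$\ell$ part of $c_1c_2$. Then the integers $m_i=c_i/\gcd(c_i,\beta_is)$ are powers of $\ell$, and the larger one is $\ell^t$. Since $(x_1^{q^s},x_2^{q^s})\in\cC(F)$, Lemma \ref{lem:conjugate} shows that $(x_1,x_2)\in\cC[m_1^2,m_2^2]$. We have placed infinitely many points in a finite union of finite sets, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}~(2)]
It suffices to bound $|D|$. Let $(x,y)$ be a point as in the statement, with $|D|$ large. By Proposition \ref{prop:deuring}~(2), the group $\mathrm{Gal}(F/k)$ acts on $\cJ_D$ through the translations by a subgroup $H\subseteq\Pic(\cO_D)$. The point $(x,y)$ has exactly $\#H\gg|D|^{2/5+\varepsilon}$ conjugates over $k$, and they all lie on $\cC$. Set $z=|D|^{1/10}$. As $h(D)\ll|D|^{1/2}\log|D|$, the index of $H$ is $O(z|D|^{-\varepsilon}\log|D|)$.

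We may assume that $\theta\geq1/2$ in (Z). The explicit formula \cite[Chapters 19 and 20]{Davenport} then gives, uniformly for $w\geq2$,
\[
\sum_{\ell\leq w}\left(\frac D\ell\right)\log\ell\ll w^\theta\log^2(|D|w).
\]
By the prime number theorem, there are thus $\gg z/\log z$ primes $\ell\in(z/2,z]$ with $\left(\frac D\ell\right)=1$. This exceeds the index of $H$. So for two distinct such primes $\ell,\ell'$, there are invertible ideals $\mathfrak{l},\mathfrak{l}'$ of norms $\ell,\ell'$ in the same coset of $H$.

The class of $\mathfrak{a}=\mathfrak{l}\overline{\mathfrak{l}'}$ belongs to $H$, and $\cO_D/\mathfrak{a}$ is cyclic of order $\ell\ell'$. Translating both coordinates by $[\mathfrak{a}]$ permutes the conjugates of $(x,y)$. By \eqref{eq:cyclic}, they all lie in $\cC[\ell\ell',\ell\ell']$. Proposition \ref{prop:hecke}~(b) now gives $\#H\leq\delta^2(z+1)^4\ll|D|^{2/5}$, which is impossible for large $|D|$.
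\end{proof}

\section{\textsc{Peroratio}}\label{sec:per}

It remains to apply our estimates to the support problem.

\begin{proof}[Proof of Theorem \ref{thm:support}]
Let $\cC$ be the Zariski closure of the image of $(A,B):\cX\to\mathbb{A}^2_F$. It is a plane curve that is neither a Frobenius curve nor a horizontal or vertical line, and the image of $\cX$ omits only finitely many of its points.

(1) By Proposition \ref{prop:deuring}~(2), the curve $\cC$ preserves all but finitely many $D\in\mathcal{S}\cap\DD_p$. The discriminants for which $p$ splits in the associated field are exactly the $p^{2n}D$ with $n\geq0$ and $D\in\DD_p$. By Proposition \ref{prop:deuring}~(3), we have $p^{2n}D\in\mathcal{S}$ if and only if $D\in\mathcal{S}$. By Theorem \ref{thm:main}, the number in question is therefore $\ll\sum_{n\geq0}(T/p^{2n})^{1/2+\varepsilon}\ll T^{1/2+\varepsilon}$.

(2) The density of $\DD_p$ in $\DD$ is $(p-1)/(2p)$, also for $p=2$. Hence the set of $D\in\DD$ with $p$ split in $\QQ(\sqrt D)$ has density
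\[
\frac{p-1}{2p}\sum_{n\geq0}p^{-2n}=\frac{p}{2p+2},
\]
and the upper bound follows from (1). For sharpness, take $R=F[t]$, $A=t$, and $B=t+t(t^{p^2}-t)$. The degree of $B$ is not a power of $p$, so the hypotheses hold. Since $A$ and $B$ agree on $\FF_{p^2}$, Proposition \ref{prop:deuring} shows that $\mathcal{S}$ contains every $D$ such that $p$ does not split in $\QQ(\sqrt D)$.

(3) Now $\cC$ is not special. Let $D\in\DD_p$. As $H_D$ is separable modulo $p$, the points of $\cX$ above a given $(x,y)\in\cC(F)\cap\cJ_D^2$ contribute at most $\dim_FR/(A-x)\leq[F(\cX):F(A)]$ to the degree of the greatest common divisor. This degree is therefore $O(\nu(D))$, and Theorem \ref{thm:count}~(1) gives the first claim.

Let $k$ be a finite field of definition of $\cC$. If $\nu(D)>0$, then $\cC(F)\cap\cJ_D^2$ contains a full Galois orbit over $k$. By Proposition \ref{prop:deuring}~(1), the size $d$ of this orbit satisfies $|D|\leq4(\#k)^d$. Thus $\nu(D)\gg\log T$ whenever $\nu(D)>0$ and $|D|>\sqrt T$, and the second claim follows from Theorem \ref{thm:count}~(1) as well.
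\end{proof}

We close with the limits of our results. We do not claim that the exponents in Theorem \ref{thm:count} are optimal, but neither can be lowered below $1/2$. Indeed, the line $X+Y=1$ is not special. For a power $Q>1$ of $p$, it contains the $Q$ points $(x,x^Q)$ with $x^Q+x=1$. They are defined over $\FF_{Q^2}$, and all but $O_p(1)$ of them lie in some $\cJ_D^2$ with $|D|\leq4Q^2$.

The main open question is whether a curve as in Theorem \ref{thm:main} can preserve infinitely many $D\in\DD_p$. By Lemma \ref{lem:modular}, it cannot if it is modular. By Theorem \ref{thm:finite}, it preserves only finitely many $D$ composed of primes from a given finite set. Under (Z), it also preserves only finitely many $D$ for which the irreducible factors of $H_D$ over $\FF_p$ have degree at least $|D|^{2/5+\varepsilon}$.

If one asks for equality of supports, then finiteness holds without any restriction on $D\in\DD_p$ as soon as $A$ and $B$ satisfy no relation with separated variables. The argument is a variant of those used by Krishnamoorthy \cite{Krishnamoorthy} and Bella\"iche \cite{Bellaiche} for finite invariant sets of correspondences.

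\begin{prop}
Let $\cX=\operatorname{Spec}R$ be a smooth irreducible affine curve over $F$, and let $A,B\in R$ be non-constant with $F(A)\cap F(B)=F$. Then $H_D(A)$ and $H_D(B)$ have the same prime factors for only finitely many $D\in\DD_p$.
\end{prop}

\begin{proof}
Write $A=A_0^{p^r}$ and $B=B_0^{p^s}$, where $A_0,B_0\in R$ define separable maps from the smooth completion $\overline{\cX}$ to $\mathbb{P}^1$. Then $H_D(A)=H_D(A_0)^{p^r}$ and $H_D(B)=H_D(B_0)^{p^s}$. Discard the finitely many $D$ for which $\cJ_D$ contains a branch value of $A_0$ or $B_0$, or one of their values on $\overline{\cX}\setminus\cX$.

For the remaining $D$, the zeroes of $H_D(A_0)$ and $H_D(B_0)$ are simple and lie in $\cX$. If these zeroes coincide, then the divisor of $H_D(A_0)/H_D(B_0)$ is $h(D)(B_0^\ast\infty-A_0^\ast\infty)$. Suppose that this happens for two discriminants $D\neq D'$. The non-constant rational function $G=H_D^{h(D')}/H_{D'}^{h(D)}$ then satisfies $G(A_0)/G(B_0)\in F^\ast$. So $G(A_0)^{p^{r+s}}$ is a non-constant element of $F(A)\cap F(B)$, a contradiction.
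\end{proof}

\end{document}
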